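\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}[1]{\langle #1\rangle}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}

\title{Global Decay of an Unstable D-brane\\
into a Gas of Non-Relativistic Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the decay of a non-relativistic unstable Dp-brane without
setting the tachyon potential to zero. In the flat Newton-Cartan
background, for every $p$ and with no symmetry assumed, we prove that a
class of large analytic rolling data gives solutions that exist for all
time, pass through caustics and converge exponentially to a gas of
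non-relativistic strings. Conversely, every analytic rolling gas with
constant flux is such a limit. Global existence and convergence also hold
near the homogeneous rolling tachyon and for the relativistic unstable
D-brane.
\end{abstract}

\section{Introduction and Summary}

Non-relativistic string theory \cite{GO,DGK} couples to Newton-Cartan
(NC) geometry. In its torsional NC version \cite{HHO} the string carries
an additional world-sheet field $\eta$, which parameterizes the direction
that it winds.\footnote{See \cite{OY} for a review.} D-branes in
torsional NC backgrounds were obtained by null T-duality in \cite{K19},
and non-relativistic D-brane actions have since been studied in
\cite{GYY,ESY,HH}.

Unstable D-branes were added to this picture by Kluso\v{n} \cite{K20},
see also \cite{K20b}. He showed that at the minimum $T=\infty$ of the
tachyon potential $V(T)$, for $p_T=0$ and constant electric flux, the
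canonical equations describe a gas of non-relativistic strings. This is
the counterpart of the string fluid of relativistic unstable branes
\cite{GHY,Sen00}, whose coupling to tachyon matter was worked out in
\cite{GHaY,KY,YY}.

In all these papers the gas is derived by putting $V=0$. However, the
minimum lies at infinity, and $V$ multiplies the terms with the highest
derivatives transverse to the flux. It is therefore a separate question
whether solutions with $V\neq0$ live for all time and approach the gas.
The homogeneous solution does so \cite{Sen02}. For an inhomogeneous
tachyon, Felder, Kofman and Starobinsky \cite{FKS} found, by an
approximation and by numerical integration, that caustics form in finite
time. They conjectured that free streaming is an attractor of the full
equation, and they left open how the field is to be continued beyond a
caustic. Caustics were studied further in \cite{Bar,HL,BGRV}. The
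existence theory for membranes in \cite{AAR} is local in time and needs a
non-degenerate induced metric. We know of no theorem, relativistic or
not, that follows a general inhomogeneous decay through its caustics to
the final state.

In this paper we prove such a theorem. We use coordinates that move with
the brane, in which the Hamiltonian is polynomial apart from $V$, as in
the light-cone membrane \cite{Hoppe}. The equations are then regular at a
caustic. We solve them in analytic norms with a time-dependent radius
\cite{Nir,Nis,Che}. The radius lost through the terms containing $V$ is
finite, because these terms are integrable in time. This reflects the
collapse of the open string light cone observed in \cite{GHaY}. The terms
that survive at $V=0$ are integrated along the flux lines.

Our results are the following.
\begin{itemize}
\item Analytic data of arbitrary size, with non-constant flux, magnetic
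field and transverse scalars, give a unique global solution if the
tachyon is far enough down the potential and rolls fast enough compared
with the gradient of the flux. The solution converges exponentially to a
gas of strings (Theorem \ref{main}).
\item Every analytic rolling gas with constant flux is, after a constant
shift of $T$, the limit of an exact solution (Theorem \ref{converse}).
Prescribing the asymptotics in this way is analogous to the construction
of velocity-dominated spacetimes in \cite{AR}.
\item Small analytic perturbations of a homogeneous rolling solution also
decay to a gas, even if it starts near the top of the potential
(Corollary \ref{homog}).
\item Theorem \ref{main} and Corollary \ref{homog} hold for the
relativistic brane (Corollary \ref{rel}). For these data this proves the
attractor conjecture of \cite{FKS} and gives the continuation beyond
caustics.
\end{itemize}
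The identification of the $V=0$ equations with strings, for arbitrary
flux, is made in every torsional NC background. The theorems are proved
in the flat background, for analytic data, and for potentials that decay
at least exponentially. They do not cover data that form kinks. They
concern the effective action, in which overlapping sheets of the brane do
not interact, and say nothing about stringy corrections at a caustic.

Section \ref{second} contains the canonical equations and section
\ref{third} the basic estimates. We prove the two theorems in sections
\ref{fourth} and \ref{fifth}. Section \ref{sixth} treats the homogeneous
solution, the relativistic brane and an example of a caustic.

\section{Hamiltonian for Unstable Non-Relativistic Dp-brane}\label{second}

We begin with the canonical form of the theory of \cite{K20}. It is the
reduction along $u$ of an unstable D(p+1)-brane in the metric
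$ds^2=2\tau(du-m)+h_{\mu\nu}dx^\mu dx^\nu$, with $\eta=A_u$. The inverse
metric has components $G^{\mu\nu}=h^{\mu\nu}$, $G^{u\mu}=-\hat v^\mu$,
$G^{uu}=2\Phi$, and $\bar h_{\mu\nu}=h_{\mu\nu}-\tau_\mu m_\nu-\tau_\nu
m_\mu$. We set $l_s=1$ and write
\begin{equation}
q=(x^\mu,\eta,T)\ ,\qquad D=\pi^i\p_i\ ,\qquad
U=\tilde T_p^{\,2}e^{-2\phi}V(T)^2\ ,
\end{equation}
where $i=1,\dots,p$ and $\pi^i$ is the electric flux. The Hamiltonian is
a sum of first class constraints,
\begin{align}
H&=\int d^p\xi\,\big[\tfrac12N(\mK+U\Delta)+N^i\mH_i-A_0\p_i\pi^i\big]\ ,
\qquad \mH_i=p\cdot\p_iq+F_{ij}\pi^j\ ,\nonumber\\
\mK&=h^{\mu\nu}p_\mu p_\nu-2D\eta\,\hat v^\mu p_\mu+2\Phi(D\eta)^2
+\bar h_{\mu\nu}Dx^\mu Dx^\nu+2p_\eta\tau_\mu Dx^\mu+p_T^2+(DT)^2\ ,
\nonumber\\
\Delta&=(\p_i\eta-\tau_i)\,({\rm adj}\,\mathbf a)^{ij}(\p_j\eta+\tau_j)\ ,
\qquad \mathbf a_{ij}=\bar h_{ij}+\p_iT\p_jT+F_{ij}\ .\label{Ham}
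\end{align}
Here $\Delta$ is the spatial determinant of the D(p+1)-brane, expanded in
its $u$ row and column.\footnote{In \cite{K20} the term $U\Delta$ is
printed with $V$ in place of $V^2$ and without the part that mixes
$\tau_i$ with $\p_j\eta$. Neither difference matters at $V=0$.}

Let us first put $U=0$ and choose $N^i=A_0=0$. Then $\dot\pi^i=0$. Since
$\mK$ depends on $\p_iq$ only through $Dq$, the Gauss law gives
\begin{equation}
\dot q=\frac N2\frac{\p\mK}{\p p}\ ,\qquad
\dot p=-\frac N2\frac{\p\mK}{\p q}
+D\Big(\frac N2\frac{\p\mK}{\p(Dq)}\Big)\ ,\qquad
\mK=0\ ,\qquad p\cdot Dq=0\ ,
\end{equation}
where the last equation is $\pi^i\mH_i=0$. On an integral curve of
$\pi^i$ with parameter $\sigma$ we have $D=\p_\sigma$. These are then the
equations of the non-relativistic string \cite{K18}, with $T$ as one more
flat direction. Thus every flux line is an independent string, whether or
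not the flux is constant, just as in the relativistic case
\cite{GHY,KY}. We call a solution with $U=0$ a \emph{gas of strings}.

From now on we take $\tau=dt$, $m=0$, a flat spatial metric and a
constant dilaton. We collect the spatial coordinates and the tachyon in
$Z=(X,T)$, with momenta $P$, and put $W=DZ$. Then
$\mK=2p_tD\eta+2p_\eta Dt+P^2+W^2$. We consider a brane that extends
along $\eta$ with flux in this direction, $\xi\in\mathbb R^p$, and choose
\begin{equation}
N=1\ ,\quad N^i=A_0=0\ ,\qquad t=\xi^0\ ,\quad\eta=\xi^1\ ,\quad\pi^1=1\ .
\end{equation}
The last condition normalizes the $n=p-1$ remaining coordinates $\xi^a$,
$a=2,\dots,p$. In this gauge
\begin{equation}
\Delta=\det(g_{ab}+F_{ab})\geq0\ ,\qquad g_{ab}=\p_aZ\cdot\p_bZ\ ,\qquad
E\equiv\tfrac12(P^2+W^2+U\Delta)\ .
\end{equation}
The gauge is preserved in time, since $\dot t=D\eta=1$, $\dot\eta=Dt=0$,
and $\Delta$ does not contain $A_1$. The Hamiltonian constraint gives
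$p_t=-E$, and $\mH_1=0$ gives $p_\eta$. The equations for these two
momenta follow from the others by reparameterization invariance. What
remains is
\begin{align}
&\dot Z=P\ ,\qquad\dot P=DW+f\ ,\qquad\dot\pi^b=e^b\ ,\qquad
\dot A_i=W\cdot\p_iZ-\delta_{i1}E\ ,\label{eom}\\
&f=\p_a\big(U\Delta^{(ab)}\p_bZ\big)-\tfrac12U'\Delta\,\mathbf 1_T\ ,
\qquad e^b=\p_a\big(U\Delta^{[ab]}\big)\ ,\label{force}
\end{align}
where $\Delta^{ab}$ is the cofactor of $g_{ab}+F_{ab}$ and $\mathbf 1_T$
is the unit vector along $T$. The remaining constraints are
\begin{equation}\label{con}
\p_i\pi^i=0\ ,\qquad \mH_a=P\cdot\p_aZ+F_{aj}\pi^j=0\ .
\end{equation}
When the matrix $\p_aX^b$ is invertible, the second one just fixes $n$
components of $P$.

Both constraints are conserved pointwise. For the first this follows from
$\p_be^b=0$. For the second, (\ref{eom}) gives
$\dot\mH_a=f\cdot\p_aZ+F_{ab}e^b-\frac12\p_a(U\Delta)$. This vanishes by
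the Bianchi identity and the first of the cofactor identities
\begin{equation}\label{cof}
\Delta^{(cb)}g_{ab}+\Delta^{[cb]}F_{ab}=\delta^c_a\Delta\ ,\qquad
\Delta^{[cb]}g_{ab}+\Delta^{(cb)}F_{ab}=0\ .
\end{equation}
On shell the Lagrangian density equals $-U\Delta$. The square root in the
action therefore degenerates where $\Delta=0$, but (\ref{eom}) is regular
there. By a solution we always mean a solution of (\ref{eom}) and
(\ref{con}).

Finally we introduce $Y_i=\p_iZ$ and $L_\pm=P\pm W$, and let $F$ stand
for the components $F_{ab}$. Then
\begin{align}
&(\p_t\mp D)L_\pm=g_\pm\equiv f\pm e^bY_b\ ,\label{char}\\
&\dot Z=P\ ,\qquad\dot F_{ab}=\p_aW\cdot Y_b-\p_bW\cdot Y_a\ ,\qquad
\dot\pi^b=e^b\ .\label{aux}
\end{align}
If $P$ and $W$ are defined as $\frac12(L_+\pm L_-)$, this system implies
$\p_t(W-DZ)=0$. It is thus equivalent to (\ref{eom}), with $A_i$
recovered by integration in time.

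\section{Estimates in Analytic Norms}\label{third}

In this section we prepare the tools for both theorems. For a function on
$\mathbb R^p$ let
\begin{equation}
[u]_j=\sum_{|\alpha|=j}\frac{\sup|\p^\alpha u|}{\alpha!}\ ,\qquad
|u|_r=\sum_{j\geq0}[u]_jr^j\ ,\qquad\osc u_r=|u|_r-[u]_0\ ,
\end{equation}
with a sum over components understood. The Leibniz rule and the identity
$[\p u]_j=(j+1)[u]_{j+1}$ give
\begin{equation}\label{alg}
|u_1u_2|_r\leq|u_1|_r|u_2|_r\ ,\qquad\osc u_r\leq r|\p u|_r\ ,\qquad
\osc u_{r'}\leq\frac{r'}{r}\osc u_r\quad(r'\leq r)\ .
\end{equation}

We assume that $U>0$ is real analytic and that, for some $b,\kappa>0$,
\begin{equation}\label{pot}
|U^{(j)}(T)|\leq C_U\,j!\,[b(1+T)]^{-j}e^{-2\kappa T}\ ,\qquad
T\geq0\ ,\quad j\geq0\ .
\end{equation}
By Cauchy's estimate on the disc of radius $b(1+T)$, with $b$ small, this
holds for $V=1/\cosh(T/\sqrt2)$ with any $\kappa<1/\sqrt2$. It holds for
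the potential $V=e^{-T^2}$ of \cite{K20} with any $\kappa$. Composition
of Taylor series gives
$|U(T)|_r\leq\sum_j\sup|U^{(j)}(T)|\,\osc T_r^j/j!$, and similarly for
$U'$. Hence
\begin{equation}\label{comp}
T\geq T_m\geq0\ ,\quad\osc T_r\leq\tfrac b2(1+T_m)
\quad\Longrightarrow\quad
|U(T)|_r+|U'(T)|_r\leq Ce^{-2\kappa T_m}\ .
\end{equation}

Now let the radius $r=r(t)$ be a monotone function of time, and define
\begin{equation}
\|u\|=\sup_{t\geq0}|u(t)|_{r(t)}
+\int_0^\infty|\dot r|\,|\p u(t)|_{r(t)}\,dt\ .
\end{equation}
This norm is again submultiplicative. In the next lemma all fields have
bounded $\xi$-derivatives of every order on bounded time intervals.

\begin{lemma}\label{transport}
Let $r(t),w(t)>0$ be non-increasing $C^1$ functions. Suppose that
$\p_tu+\beta^i\p_iu=g$ and $\osc\beta_r\leq\theta|\dot r|$ with
$\theta<1$. Then
\begin{equation}\label{tr}
w|u|_r\Big|_t+\int_0^t\Big((1-\theta)w|\dot r||\p u|_r
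+|\dot w||u|_r\Big)ds\leq w|u|_r\Big|_0+\int_0^tw|g|_r\,ds\ .
\end{equation}
In particular $\|wu\|$ is at most $2/(1-\theta)$ times the right-hand
side at $t=\infty$. If instead $r$ and $w$ are non-decreasing and $\beta$
is constant, the solution obtained by integrating $g$ from $t=\infty$
obeys $\|wu\|\leq2\int_0^\infty w|g|_r\,ds$.
\end{lemma}

\begin{proof}
Apply $\p^\alpha$ to the equation and integrate along the curves of
$\beta$. For almost every $t$ this gives
\begin{equation}
\frac d{dt}[u]_j\leq[g]_j+\sum_{l=1}^j[\beta]_l\,(j-l+1)[u]_{j-l+1}\ .
\end{equation}
No derivative of $u$ of order above $j$ occurs. The finite sum
$S(t,r)=\sum_{j\leq J}[u]_jr^j$ therefore satisfies
\begin{equation}
\frac d{dt}(wS)+|\dot w|S+w\big(|\dot r|-\osc\beta_r\big)\p_rS
\leq w|g|_r\ .
\end{equation}
Integrate and let $J\to\infty$. For the last statement, reverse time on
$[0,t_2]$ with $u(t_2)=0$, and let $t_2\to\infty$ using Fatou's lemma.
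\end{proof}

The second lemma says that the forces (\ref{force}) are integrable in
time, although they contain two derivatives of $Z$. We write
\begin{equation}
\omega=e^{-\lambda t}\ ,\qquad\eps=e^{-2\kappa T_*}\ ,
\end{equation}
where $\lambda>0$ and $T_*$ is a large number. Constants $C$ and $K$
never depend on $T_*$.

\begin{lemma}\label{forces}
Let $|\dot r|=c\,\omega$ with $c>0$, and let
$0<\mu<2\kappa v'-2n\lambda$. Suppose that
$\|\omega Y\|+\|\omega^2F\|\leq K$, and that the hypothesis of
(\ref{comp}) holds at each time with $T_m=T_*+v't-K$. Then
\begin{equation}\label{fe}
\sup_te^{\mu t}|U\Delta|_r
+\int_0^\infty e^{\mu t}\big(|g_\pm|_r+\omega^{-1}|e|_r\big)dt
\leq C\eps\ .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta$ and $\Delta^{ab}$ are homogeneous of degree $n$ and $n-1$
in $g_{ab}+F_{ab}$, the norms $\|\omega^{2n}\Delta\|$ and
$\|\omega^{2n-2}\Delta^{ab}\|$ are bounded. Put
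$\delta=2\kappa v'-2n\lambda-\mu>0$ and
$\tilde U=e^{\mu t}\omega^{-2n}U(T)$. From (\ref{comp}) we get
\begin{equation}
|\tilde U|_r+e^{\mu t}|U'\Delta|_r\leq C\eps e^{-\delta t}\ ,\qquad
|\p\tilde U|_r\leq C\eps e^{-\delta t}\omega^{-1}\ .
\end{equation}
So $\|\tilde U\|\leq C\eps$, and the terms $U\Delta$ and $U'\Delta$ obey
(\ref{fe}). The other terms can be written as
\begin{align}
e^{\mu t}\p_a(U\Delta^{(ab)}Y_b)&=\omega\,
\p_a\big(\tilde U\cdot\omega^{2n-2}\Delta^{(ab)}\cdot\omega Y_b\big)\ ,
\nonumber\\
e^{\mu t}\omega^{-1}e^b&=\omega\,
\p_a\big(\tilde U\cdot\omega^{2n-2}\Delta^{[ab]}\big)\ .
\end{align}
Now use $\int\omega|\p u|_r\,dt\leq\|u\|/c$ and
$|e^bY_b|_r\leq K\omega^{-1}|e|_r$.
\end{proof}

We also need two standard facts. The first is the Schauder-Tychonoff
theorem: a continuous map of a non-empty closed convex subset of a
Fr\'echet space into a relatively compact part of itself has a fixed
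point. We use the topology of locally uniform convergence in $(t,\xi)$ of
all $\xi$-derivatives. The sets below are closed in it by Fatou's lemma.
The maps below are continuous, because they are built from products,
$\xi$-derivatives, composition with $U$, flows of bounded vector fields,
and time integrals with uniformly small tails. Their images have locally
uniform bounds on all $\p^\alpha$ and $\p_t\p^\alpha$, so they are
relatively compact by the Arzel\`a-Ascoli theorem. In each case it thus
remains only to check that the set is mapped into itself.

The second fact is uniqueness. In the variables $\Psi=(T,P,W,Y,F,\pi)$
the equations take the form
\begin{equation}\label{first}
\dot\Psi=\mathcal A^i(\Psi)\p_i\Psi+\mathcal B(\Psi)
\end{equation}
with analytic coefficients. We call a solution analytic if it is $C^1$ in
$t$ and holomorphic in $\xi$ near $\mathbb R^p$, locally uniformly in
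$t$. By the abstract Cauchy-Kovalevskaya theorem \cite{Nir,Nis}, an
analytic solution is determined by its initial data. In particular,
periodic data give periodic solutions, so wrapped branes are included.

\section{Global Rolling Tachyon Solution}\label{fourth}

We now consider initial data that obey the constraints (\ref{con}) and
\begin{equation}\label{data}
|P|_R+|W|_R+|Y|_R+|F|_R+|\pi|_R\leq M\ ,\qquad
P_T-|W_T|\geq v>0\ ,\qquad T\geq T_*\ .
\end{equation}
The second condition says that $T$ increases along both null directions
of every flux line. The numbers $R>0$ and $M$ are arbitrary, and the
induced metric may be degenerate.

\begin{theorem}\label{main}
Fix $R,M,v$, an integer $k\geq2$, and numbers $\lambda_0\geq0$,
$\gamma>0$ with
\begin{equation}\label{cond}
(n+k)\lambda_0<\kappa v\ ,\qquad\gamma<2\kappa v-(2n+k)\lambda_0\ .
\end{equation}
For all sufficiently large $T_*$, any data satisfying (\ref{data}) and
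$[\pi]_1\leq\lambda_0$ have a unique analytic solution on
$0\leq t<\infty$. Moreover, there is a gas of strings
$(Z^\infty,P^\infty,\pi_\infty,A^\infty)$ such that
\begin{equation}\label{conv}
\|Z-Z^\infty\|_{C^k}+\|P-P^\infty\|_{C^k}+\|\pi-\pi_\infty\|_{C^k}
+\sup U\Delta\leq Ce^{-2\kappa T_*}e^{-\gamma t}\ .
\end{equation}
\end{theorem}

If the initial flux is constant, we can take $\lambda_0=0$, any $k$ and
any $\gamma<2\kappa v$. For the Gaussian potential $\kappa$ is arbitrary,
so (\ref{cond}) is no restriction.

\begin{proof}
By (\ref{cond}) we can choose $\lambda>\lambda_0$, $0<v'<v$ and $\mu$
such that
\begin{equation}
\max(2k\lambda,\gamma+k\lambda)<\mu<2\kappa v'-2n\lambda\ .
\end{equation}
Choose $\theta<1$ with $\theta\lambda>\lambda_0$, and $0<r_0\leq R$ with
$Mr_0/R^2\leq\frac12(\theta\lambda-\lambda_0)$. We take $r=r_0\omega$, so
that $|\dot r|=\lambda r=c\,\omega$ with $c=\lambda r_0$.

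\emph{Existence.} Consider the convex set of pairs $L_\pm$ with
\begin{equation}\label{set}
\|L_\pm\|\leq M_1\equiv\frac{2(M+1)}{1-\theta}\ ,\qquad L^T_\pm\geq v'\ .
\end{equation}
It contains the initial data, extended as constants in time. Given such a
pair, we integrate (\ref{aux}) from the initial data to obtain first $Z$,
then $F$, and then $\pi$. Lemma \ref{transport} with $\beta=0$ and with
$w=\omega$ or $w=\omega^2$ gives
\begin{align}
\|\omega Y\|&\leq2\Big(M+\int\omega|\p P|_r\,dt\Big)\leq2(M+M_1/c)\ ,
\nonumber\\
\|\omega^2F\|&\leq2\Big(M+2\|\omega Y\|\int\omega|\p W|_r\,dt\Big)
\leq C\ .
\end{align}
Further, $T\geq T_*+v't$ and $\osc T_r\leq r|Y|_r\leq r_0\|\omega Y\|$.
For large $T_*$ Lemma \ref{forces} therefore applies, and (\ref{fe})
holds.

Initially $\osc\pi_{r_0}\leq\lambda_0r_0+Mr_0^2/R^2$. With (\ref{alg})
and (\ref{fe}) we find, for small $\eps$,
\begin{equation}\label{piosc}
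\osc{\pi(t)}_{r(t)}\leq r(t)\Big(\lambda_0+\frac{Mr_0}{R^2}
+\int_0^t\frac{|e|_r}{r}\,ds\Big)\leq\theta\lambda r(t)=\theta|\dot r|\ .
\end{equation}
We define the new pair $L'_\pm$ as the solution of the linear equation
$(\p_t\mp D)L'_\pm=g_\pm$ with the given initial data. By (\ref{piosc})
we may apply Lemma \ref{transport} with $\beta=\mp\pi$ and $w=1$.
Integrating the $T$ component along characteristics as well, we obtain
\begin{equation}
\|L'_\pm\|\leq\frac{2(M+C\eps)}{1-\theta}\ ,\qquad
L'^{\,T}_\pm\geq v-C\eps\ .
\end{equation}
For large $T_*$ the set (\ref{set}) is thus mapped into itself. A fixed
point solves (\ref{char}) and (\ref{aux}) for all $t\geq0$. It is
analytic, hence unique, and it obeys the constraints because they are
conserved.

\emph{Convergence.} Let $\pi_\infty=\pi(0)+\int_0^\infty e\,dt$ and
$D_\infty=\pi_\infty^i\p_i$. Using $[u]_j\leq r^{-j}|u|_r$ and
(\ref{fe}), we have for $j\leq k$
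\begin{equation}\label{pidiff}
[\pi-\pi_\infty]_j\leq C\eps\,e^{-(\mu+\lambda-j\lambda)t}\ ,\qquad
[\p L_\pm]_j\leq Ce^{(j+1)\lambda t}\ .
\end{equation}
The field $\pi_\infty$ is divergence free, its derivatives up to order
$k$ are bounded, and $[\pi_\infty]_1\leq\theta\lambda$ by (\ref{piosc}).
By Gronwall's inequality and induction on $j$, its flow $\varphi_s$
satisfies $[\varphi_s]_j\leq Ce^{j\lambda|s|}$ for $1\leq j\leq k$.

We rewrite (\ref{char}) as
\begin{equation}
(\p_t\mp D_\infty)L_\pm=\tilde g_\pm\equiv
g_\pm\pm(\pi-\pi_\infty)^i\p_iL_\pm\ .
\end{equation}
From (\ref{fe}) and (\ref{pidiff}) we get
$[\tilde g_\pm(s)]_j\leq e^{-(\mu-j\lambda)s}(C\eps+\chi(s))$, where
$\chi\geq0$ and $\int\chi\,ds\leq C\eps$. Now define
\begin{equation}
L^\infty_\pm(t,\xi)=L_\pm(t,\xi)
+\int_t^\infty\tilde g_\pm\big(s,\varphi_{\mp(s-t)}(\xi)\big)ds\ .
\end{equation}
This is the limit of $L_\pm$ along a characteristic, so
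$(\p_t\mp D_\infty)L^\infty_\pm=0$. Since $\mu>2k\lambda$, the chain rule
gives for $j\leq k$
\begin{equation}\label{Ldiff}
[L^\infty_\pm-L_\pm]_j\leq
C\int_t^\infty e^{-(\mu-j\lambda)s}e^{j\lambda(s-t)}(\eps+\chi)\,ds
\leq C\eps\,e^{-(\mu-j\lambda)t}\ .
\end{equation}
Let $P^\infty,W^\infty=\frac12(L_+^\infty\pm L_-^\infty)$ and
$Z^\infty=Z-\int_t^\infty(P^\infty-P)ds$. Then $\dot Z^\infty=P^\infty$,
and $Z^\infty-Z$ obeys the bound (\ref{Ldiff}). This proves (\ref{conv}).

It remains to check that the limit is a gas of strings. The quantity
\begin{equation}
W^\infty-D_\infty Z^\infty=(W^\infty-W)+(\pi-\pi_\infty)^iY_i
+D_\infty(Z-Z^\infty)
\end{equation}
is independent of time and tends to zero, so it vanishes. Let
$\dot A^\infty$ be the right-hand side of the last equation in
(\ref{eom}), evaluated on the limit with $U=0$. The bounds above give
$\|\dot A^\infty-\dot A\|_{C^1}\leq C\eps e^{-(\mu-2\lambda)t}$. We can
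therefore set $A^\infty=A-\int_t^\infty(\dot A^\infty-\dot A)ds$. Since
$|Y|_r\leq C\omega^{-1}$ and $|F|_r\leq C\omega^{-2}$, we have
$\mH_a^\infty-\mH_a\to0$. As $\mH_a=0$ and $\mH^\infty_a$ is conserved,
$\mH_a^\infty=0$.
\end{proof}

The term $U\Delta$, which is the only one that couples different flux
lines, thus disappears exponentially, and each line of $\pi_\infty$ ends
up as a free string, $\ddot Z^\infty=D_\infty^2Z^\infty$. The final state
is more general than the one of \cite{K20}, since the flux need not be
constant and $P_T\geq v'$ at all times. The nonzero $P_T$ is the tachyon
matter carried by the strings.

\section{Solution with Prescribed Gas of Strings}\label{fifth}

We turn to the converse question of which gases are reached. Here we take
the flux of the gas to be constant, as in \cite{K20}.

\begin{theorem}\label{converse}
Fix $R,M,v$ and $0<\gamma<2\kappa v$. There is $\rho>0$ such that the
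following holds for all sufficiently large $T_*$. For every gas of
strings with constant $\pi_\infty$ whose data obey (\ref{data}), there is
an analytic solution of (\ref{eom}), (\ref{con}) on $0\leq t<\infty$ with
\begin{equation}
|Z-Z^\infty|_\rho+|P-P^\infty|_\rho+|\pi-\pi_\infty|_\rho
\leq Ce^{-2\kappa T_*}e^{-\gamma t}\ .
\end{equation}
\end{theorem}

\begin{proof}
The fields $L_\pm^\infty$ are translates of their initial values, so
$|L^\infty_\pm|_R\leq M$ and $T^\infty\geq T_*+vt$. At radius $R/2$ the
norms of $Y^\infty$ and $\p Y^\infty$ are $O(1+t)$, and those of
$F^\infty$ and $\p F^\infty$ are $O((1+t)^2)$. Choose $\rho\leq R/4$ so
small that
\begin{equation}
\osc{T^\infty}_{2\rho}\leq2\rho M(1+t/R)\leq\tfrac b4(1+vt)\ .
\end{equation}
Choose $\lambda>0$ and $\mu$ with
$\max(\gamma,2\lambda)<\mu<2\kappa v-2n\lambda$. This time the radius
increases: $r=\rho(2-\omega)$, so $c=\lambda\rho$.

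We write $L_\pm=L^\infty_\pm+\ell_\pm$ and consider the convex set
$\|e^{\mu t}\ell_\pm\|\leq1$. Let $\delta$ denote the difference between
a field and its value in the gas. We integrate (\ref{aux}) with the
condition that $\delta Z$, $\delta F$ and $\delta\pi$ vanish at
$t=\infty$. Since $r$ increases, $|\delta Z|_r\leq1/\mu$. By Lemma
\ref{transport} and $\mu>2\lambda$,
\begin{equation}
\|\delta Y\|+\int_0^\infty|\delta Y|_r\,dt
\leq C\int_0^\infty(1+t)|\p\delta P|_r\,dt\leq C\ .
\end{equation}
Next,
$|\delta\dot F|_r\leq2|\p\delta W|_r|Y|_r+2|\p W^\infty|_r|\delta Y|_r$
is integrable in the same way, so $\|\delta F\|\leq C$. Hence
$\|\omega Y\|+\|\omega^2F\|\leq K$, where we may take $K\geq1/\mu$. Also
$T\geq T_*+vt-K$ and $\osc T_r\leq\frac b4(1+vt)+K$. For large $T_*$
Lemma \ref{forces} applies with $v'=v$. In particular
\begin{equation}
|\delta\pi|_r\leq\int_t^\infty|e|_r\,ds\leq C\eps\,\omega e^{-\mu t}\ .
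\end{equation}
We define $\ell'_\pm$ by integrating
\begin{equation}
(\p_t\mp D_\infty)\ell'_\pm=g_\pm\pm\delta\pi^i\p_iL_\pm
\end{equation}
from $t=\infty$. The last statement of Lemma \ref{transport}, with
$w=e^{\mu t}$, gives
\begin{equation}
\|e^{\mu t}\ell'_\pm\|\leq
C\eps\Big(1+\int_0^\infty\omega|\p L_\pm|_r\,dt\Big)\leq C\eps\ .
\end{equation}
For large $T_*$ the set is mapped into itself. A fixed point solves
(\ref{char}) and (\ref{aux}) and obeys the stated bound, since
$r\geq\rho$. We obtain $A$ from (\ref{eom}) with $\delta A\to0$. The
quantities $W-DZ$, $\p_i\pi^i$ and $\mH_a$ are conserved. They tend to
zero, because the differences decay exponentially while the gas grows at
most polynomially. Hence they vanish.
\end{proof}

The equations with $U=0$ are invariant under constant shifts of $T$, so
the condition on $T_*$ can always be met by a shift. Take, in particular,
any gas of \cite{K20} in the flat background that obeys the first bound
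in (\ref{data}), and give it the tachyon $T=T_*+vt$. This changes neither
$X$ nor the constraints (\ref{con}). The motion of its strings is
therefore the late-time limit of an exact solution of the full theory.

\section{Homogeneous Tachyon, Relativistic Brane and Caustics}\label{sixth}

In this section we derive three consequences of Theorem \ref{main}. The
first concerns decays that begin at a finite height of the potential. Let
$\bar\Psi(t)$ be a homogeneous solution, so that $\p_i\bar T=0$, the
fields $Y,F,\pi,P_X$ are constant, and
$\ddot{\bar T}=-\frac12U'(\bar T)\bar\Delta$. Suppose that
$\dot{\bar T}\to v_\infty>0$. For the two potentials above, and
$\bar\Delta>0$, this includes a tachyon released from rest at any
$\bar T>0$.

\begin{corollary}\label{homog}
Let $k\geq2$. There are $R_0,\delta_0>0$ such that all constrained data
with $|\Psi(0)-\bar\Psi(0)|_{R_0}\leq\delta_0$ have a global analytic
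solution, which converges exponentially in $C^k$ to a gas of strings.
\end{corollary}

\begin{proof}
All components of $\bar\Psi$ other than $\bar T$ stay bounded. Take
$R=1$, $v=v_\infty/2$, $M$ large and $\lambda_0>0$ small. For a large
time $t_1$, all constrained data close to $\bar\Psi(t_1)$ in $|\cdot|_1$
then satisfy the hypotheses of Theorem \ref{main}. It suffices to reach
this neighbourhood.

Put $\psi=\Psi-\bar\Psi$. Expanding the coefficients of (\ref{first}) in
power series and using (\ref{alg}), we find $\Lambda,\delta_1>0$ such
that, for $t\leq t_1$ and every $r$,
\begin{equation}
|\psi|_r\leq\delta_1\quad\Longrightarrow\quad
\big|\mathcal A^i(\Psi)\p_i\psi+\mathcal B(\Psi)-\mathcal B(\bar\Psi)\big|_r
\leq\Lambda\big(|\p\psi|_r+|\psi|_r\big)\ .
\end{equation}
Take $r=1+2\Lambda(t_1-t)$, $R_0=r(0)$, $w=e^{-2\Lambda t}$ and
$2\delta_0\leq\delta_1w(t_1)$. Consider the convex set
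\begin{equation}
\sup_{t\leq t_1}w|\psi|_r\leq2\delta_0\ ,\qquad
\Lambda\int_0^{t_1}w\big(|\p\psi|_r+|\psi|_r\big)dt\leq\delta_0\ .
\end{equation}
Map $\psi$ to its prescribed initial value plus the time integral of
$\mathcal A^i(\Psi)\p_i\psi+\mathcal B(\Psi)-\mathcal B(\bar\Psi)$. With
$\beta=0$ and $\theta=0$, the right-hand side of (\ref{tr}) is at most
$2\delta_0$, so the set is mapped into itself. The fixed point has
$|\psi(t_1)|_1\leq2\delta_0/w(t_1)$, which is as small as required when
$\delta_0$ is small.
\end{proof}

The radius $R_0$ may be large. The corollary nevertheless covers every
perturbation of $\Psi$ with finitely many Fourier modes and small enough
amplitude.

Next we consider the relativistic unstable D$n$-brane in Minkowski space.
In the gauge $X^0=t$ with zero shift, its Hamiltonian density is
$\sqrt{P^2+W^2+U\Delta}=\sqrt{2E}$, where now $W=\pi^a\p_aZ$. Its
constraints are $\p_a\pi^a=0$ and $P\cdot\p_aZ+F_{ab}\pi^b=0$. We choose
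the coordinates $\xi^a$ so that the initial energy density equals one.
The flux $\pi^a$ is allowed to vanish.

\begin{corollary}\label{rel}
Theorem \ref{main} and Corollary \ref{homog} hold for the relativistic
unstable D$n$-brane in these coordinates. The limit obeys
$\ddot Z^\infty=D_\infty^2Z^\infty$ and $(P^\infty\pm W^\infty)^2=1$.
\end{corollary}

\begin{proof}
Regard the data as $\xi^1$-independent data of the non-relativistic
brane, with $\pi^1=1$ and $A_1=0$. They obey (\ref{con}), and by
uniqueness the solution is independent of $\xi^1$. From (\ref{eom}),
\begin{equation}
\dot E=\p_a\big(\pi^aP\cdot W+U\Delta^{(ab)}P\cdot Y_b
+U\Delta^{[ab]}W\cdot Y_b\big)\ .
\end{equation}
Insert $P\cdot Y_b=F_{1b}-F_{bc}\pi^c$ and $W\cdot Y_b=g_{bc}\pi^c$, and
use the second identity in (\ref{cof}). Together with the equation for
$A_i$ this gives
\begin{equation}
\dot E=\p_a\big[(\pi^a\pi^b+U\Delta^{(ab)})F_{1b}\big]\ ,\qquad
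\dot F_{1b}=\p_bE\ .
\end{equation}
This is a linear homogeneous system for $E-\frac12$ and $F_{1b}$, with
analytic coefficients and zero data. Hence $E=\frac12$ and $F_{1b}=0$ for
all time. The relativistic constraints therefore hold, and the equations
generated by $\sqrt{2E}$ coincide with (\ref{eom}). Finally
$P\cdot W=0$, so $L_\pm^2=1-U\Delta\to1$.
\end{proof}

The limit consists of Nambu-Goto strings in conformal gauge, with $T$ as
an extra direction. This is the string fluid with tachyon matter of
\cite{GHY,GHaY,KY}. If $\pi^a$ and $F$ vanish initially they stay zero,
and the limit is $Z^\infty(0)+tP^\infty(0)$. This is the free streaming
of \cite{FKS}, now with the error bound (\ref{conv}) for all times.

Finally we show that caustics do occur among our solutions. Take $n=1$,
one coordinate $X$, $\xi=\xi^2$, $\pi^2=A_i=0$, and
\begin{equation}
X=\xi\ ,\qquad T=T_*+1-\cos\xi\ ,\qquad
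(P_X,P_T)=\sqrt{\frac{1-U\Delta}{\Delta}}\,(-\sin\xi,1)\ ,
\end{equation}
where $\Delta=1+\sin^2\xi$. These data obey both the non-relativistic and
the relativistic constraints. For large $T_*$ they satisfy (\ref{data})
with fixed $R$ and $M$, $v=\frac12$ and $\lambda_0=0$. The limit streams
freely, so (\ref{conv}) gives
\begin{equation}
\p_\xi X(t,0)=1-t+O\big(\eps(1+t)\big)\ .
\end{equation}
This changes sign at a time $t_c=1+O(\eps)$. By reflection symmetry
$\p_\xi T(t,0)=0$, so the induced metric degenerates at $t_c$ and
$\Delta=0$ there. Afterwards the map $\xi\mapsto X$ folds over, and the
description by a field $T(t,X)$ breaks down. The canonical solution stays
analytic, is the only analytic continuation, and converges to its free
limit as $t\to\infty$.

\end{document}
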